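\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks=true,linktocpage=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbf R}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\cC}{\mathcal C}
\newcommand{\cH}{\mathcal H}
\newcommand{\eps}{\varepsilon}

\title[A short proof of $C^{1,\alpha}$ regularity under bounded NMC]{A short proof of the $C^{1,\alpha}$ regularity of flat hypersurfaces of bounded nonlocal mean curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In any Riemannian manifold, a sufficiently flat hypersurface whose nonlocal mean curvature of order $s$ is bounded in the viscosity sense is a $C^{1,\alpha}$ graph, for every $\alpha<s$. This theorem is due to Moy, after Caffarelli, Roquejoffre and Savin in the Euclidean case. We give a short proof, which compares the hypersurface directly with the fractional Poisson integral of its mean height. It uses no Harnack inequality, no compactness argument and no Liouville theorem. The manifold enters only through one $L^1$ estimate on the heat kernel.
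\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The regularity theory of nonlocal minimal surfaces begins with the work of Caffarelli, Roquejoffre and Savin \cite{CRS}. Its central result is that such a surface in $\R^n$ is a $C^{1,\alpha}$ graph wherever it is flat enough. Caselli, Florit-Simon and Serra \cite{CFS1} later defined these surfaces in Riemannian manifolds. Moy \cite{Moy} extended the regularity theorem to that setting, for all hypersurfaces whose nonlocal mean curvature (NMC) is bounded in the viscosity sense.

The proof in \cite{Moy} follows the scheme of \cite{CRS}, as do the extensions to almost minimizers \cite{CG,DVV,DSVV}. A Harnack-type inequality is proved and then iterated, which makes a sequence of vertically stretched counterexamples compact. The limit is shown to solve a linear nonlocal equation, and a Liouville theorem gives a contradiction. To handle the manifold, \cite{Moy} adds Gaussian upper bounds, a Duhamel formula on $\R^n$, and a localization procedure based on Dirichlet heat kernels.

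Here we replace the first group of arguments by one comparison with an explicit function, and the second by one integration by parts. We quote only the basic properties of the heat semigroup and Riesz's Poisson formula for the ball.

\subsection{Nonlocal mean curvature in a Riemannian manifold}
Fix $s\in(0,1)$ and a smooth connected Riemannian manifold $(M,g)$ of dimension $n\ge2$ (for $n=1$, see Remark \ref{rem:one}). No completeness is assumed. Let $H(t,p,q)\ge0$ be the minimal heat kernel of $M$. We use the following facts, see \cite[Chapter 7]{Gri}. The mass $\int_MH(t,p,\cdot)\dd V$ is at most $1$. For $\phi\in C_c^\infty(M)$, the function
\begin{equation}\label{eq:semigroup}
U(t,p)=\int_MH(t,p,q)\phi(q)\dd V(q)
\end{equation}
is a smooth solution of $\partial_tU=\Delta_gU$ on $(0,\infty)\times M$, and it tends to $\phi$ locally uniformly as $t\to0$.

\begin{defi}
Set $K(p,q)=\int_0^\infty H(t,p,q)\,t^{-1-s/2}\dd t$. The \emph{nonlocal mean curvature} of a measurable set $E\subset M$ at $p\in\partial E$ is
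\[
\mathrm H_s[E](p)=\lim_{\eps\to0}\int_{M\setminus B^g_\eps(p)}(\chi_E-\chi_{\cC E})(q)\,K(p,q)\dd V(q),
\]
where $\cC E$ is the complement of $E$ and $B^g_\eps(p)$ is the metric ball.
\end{defi}

As usual, $E$ is modified on a null set so that it contains its measure-theoretic interior and does not meet that of $\cC E$. Its topological and measure-theoretic boundaries then agree.

\subsection{NMC boundedness in the viscosity sense}
We say that $E$ has an \emph{interior} (resp. \emph{exterior}) \emph{tangent ball} at $p\in\partial E$ if, in a chart, $E$ (resp. $\cC E$) contains an open Euclidean ball whose boundary passes through $p$. Equivalently, $E$ (resp. $\cC E$) contains, near $p$, one side of a smooth hypersurface through $p$. At such points $\mathrm H_s[E](p)$ exists in $[-\infty,+\infty]$, as the proof of Proposition \ref{prop:frozen} will show.

\begin{defi}
The set $E$ has \emph{NMC bounded by $C_0$ in the viscosity sense} in $\Omega\subset M$ if, at every $p\in\partial E\cap\Omega$,
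\begin{itemize}
\item $\mathrm H_s[E](p)\le C_0$ when $E$ has an interior tangent ball at $p$;
\item $\mathrm H_s[E](p)\ge -C_0$ when $E$ has an exterior tangent ball at $p$.
\end{itemize}
\end{defi}

\subsection{Main result}
The geometry of $M$ is controlled in one chart only, as in \cite{CFS1,Moy}.

\begin{defi}
We write $\mathrm{FA}_1(M,g,p,r,\varphi)$ if $\varphi$ is a smooth diffeomorphism from $B_r\subset\R^n$ onto an open subset of $M$, with $\varphi(0)=p$, and the metric $\varphi^*g=(g_{ij})$ satisfies $\frac12\le\varphi^*g\le2$ and $r|\nabla g_{ij}|\le1$ in $B_r$.
\end{defi}

\begin{thm}[Moy \cite{Moy}]\label{thm:main}
Let $0<\alpha<s<1$ and $C_0>0$. There are $\sigma>0$ and $C_1>0$, depending only on $n,s,\alpha,C_0$, with the following property. Assume $\mathrm{FA}_1(M,g,p,r,\varphi)$, and let $E\subset M$ be a measurable set such that
\begin{itemize}
\item $E$ has NMC bounded by $C_0r^{-s}$ in the viscosity sense in $\varphi(B_r)$;
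\item for some unit vector $\nu$,
\[
\{x\cdot\nu\le-\sigma r\}\cap B_r\subset\varphi^{-1}(E)\subset\{x\cdot\nu\le\sigma r\}.
\]
\end{itemize}
Then, in orthonormal coordinates $(x',x^n)$ with $x^n=x\cdot\nu$,
\[
\varphi^{-1}(\partial E)\cap\big(B'_{r/2}\times[-\sigma r,\sigma r]\big)=\{(x',f(x')):x'\in B'_{r/2}\}
\]
for a function $f\in C^{1,\alpha}(B'_{r/2})$ with
\[
\|\nabla f\|_{L^\infty(B'_{r/2})}+r^\alpha[\nabla f]_{C^\alpha(B'_{r/2})}\le C_1 .
\]
\end{thm}

This covers both main theorems of \cite{Moy}. The first of them, on metrics defined on all of $\R^n$, is the case $M=\R^n$, $\varphi=\mathrm{id}$, $\nu=e_n$. The hypothesis $p\in\partial E$ made there is not needed.

The proof rests on the following observation. Above each point $x'$, the boundary $\partial E$ has a highest point $u^+(x')$ and a lowest point $u^-(x')$. The set $E$ also has a mean height $u(x')$, obtained by integrating along the vertical line. Contact with a test surface involves $u^+$ or $u^-$, but away from the contact point the curvature integral sees, to leading order, only $u$. Hence a single function, the fractional Poisson integral of $u$, provides barriers from above and from below. This gives at once that $u^+$ and $u^-$ are close to each other and close to a smooth function.

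Several ingredients come from earlier work. The multiscale form of the improvement of flatness and the linearized operator are those of \cite{CRS}. The Harnack inequality of that paper also exploits the effect of mass lying away from the contact point. The mean height is the vertical rearrangement of Cozzi and Lombardini \cite{CL}. Wang and Wang \cite{WW} use it for stationary sets, in a variational blow-up argument which ends with the Liouville theorem of \cite{CRS}. For classical minimal surfaces, harmonic approximation goes back to De Giorgi, and viscosity proofs without compactness are given in \cite{CC,Sal}. Freezing the metric by Duhamel's principle is the approach of \cite{Moy}, and a form of Levi's parametrix method; pointwise kernel estimates are proved in \cite{CFS2}. To our knowledge, what is new is the two-sided comparison of Proposition \ref{prop:approx}.

\subsection{Notations}
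Points of $\R^n$ are written $x=(x',x^n)$. We denote by $B_r\subset\R^n$ and $B'_r\subset\R^{n-1}$ the open Euclidean balls, centered at $0$ unless a center is given. For a positive definite matrix $g$ we write $|z|_g^2=g_{ij}z^iz^j$ and $|g|=\det g$. Positive constants $C,c$ may change from line to line. In Sections \ref{sec:heat} and \ref{sec:freeze} they depend only on $n$ and $s$.

\subsection{Organization of the paper}
Section \ref{sec:heat} compares $K$ with the kernel of a constant metric. Section \ref{sec:freeze} deduces an explicit Euclidean form of the NMC bound. Section \ref{sec:flat} proves the improvement of flatness, and Section \ref{sec:end} iterates it to obtain Theorem \ref{thm:main}.

\section{A heat kernel estimate}\label{sec:heat}

In this section and the next, we identify $B_1$ with an open subset of $M$ by means of a chart in which
\begin{equation}\label{eq:metric}
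\tfrac12\le g\le2,\qquad|\nabla g_{ij}|\le n .
\end{equation}
The bound $n$ in place of $1$ leaves room for rotating the chart. Fix $y\in B_{3/4}$. The heat kernel of the constant metric $g(y)$ is
\[
G_t(x)=(4\pi t)^{-n/2}\exp\big(-|x-y|_{g(y)}^2/4t\big),
\]
and $\int_0^\infty G_t(x)\,t^{-1-s/2}\dd t=c_{n,s}|x-y|_{g(y)}^{-n-s}$. We set $k_y(z)=c_{n,s}\sqrt{|g(y)|}\,|z|_{g(y)}^{-n-s}$.

\begin{prop}\label{prop:kernel}
For every $y\in B_{3/4}$,
\[
\int_{M\setminus B_1}K(y,q)\dd V(q)+\int_{B_1}\Big|K(y,x)\sqrt{|g(x)|}-k_y(x-y)\Big|\dd x\le C .
\]
\end{prop}

\begin{proof}
Fix $\zeta\in C_c^\infty(B_1)$ with $\zeta=1$ on $B_{3/4}$, and regard $\zeta G_t$ as a function on $M$. We claim that
\begin{equation}\label{eq:L1}
\int_M|H(t,y,\cdot)-\zeta G_t|\dd V\le C\min(1,\sqrt t).
\end{equation}
Both functions have mass at most $C$, so we may assume $t\le1$. Let $e_t=(\partial_t-\Delta_g)(\zeta G_t)$. By \eqref{eq:metric}, the second order coefficients of $\Delta_g-\Delta_{g(y)}$ are bounded by $C|x-y|$, and the first order ones by $C$. Since $\partial_tG_t=\Delta_{g(y)}G_t$, we get
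\[
|e_t|\le C\big(|x-y|\,|D^2G_t|+|DG_t|+G_t\big)\quad\text{in }B_1,\qquad\text{hence}\qquad\int_M|e_t|\dd V\le Ct^{-1/2}.
\]
Take $\phi\in C_c^\infty(M)$ with $|\phi|\le1$, and let $U$ be given by \eqref{eq:semigroup}, so that $|U|\le1$. By Green's formula, for $0<\tau<t$,
\[
\frac{\mathrm d}{\mathrm d\tau}\int_MU(t-\tau,\cdot)\,\zeta G_\tau\dd V=\int_MU(t-\tau,\cdot)\,e_\tau\dd V .
\]
The integral on the left tends to $U(t,y)$ as $\tau\to0$, and to $\int_M\phi\,\zeta G_t\dd V$ as $\tau\to t$. Therefore
\[
\Big|\int_M\big(H(t,y,\cdot)-\zeta G_t\big)\phi\dd V\Big|\le C\int_0^t\tau^{-1/2}\dd\tau\le C\sqrt t,
\]
and the supremum over $\phi$ gives \eqref{eq:L1}.

Next, $\big|\zeta(x)\sqrt{|g(x)|}-\sqrt{|g(y)|}\big|\le C|x-y|$ in $B_1$, and $\int_{B_1}|x-y|G_t\dd x\le C\min(1,\sqrt t)$. Thus \eqref{eq:L1} yields
\[
\int_{M\setminus B_1}H(t,y,\cdot)\dd V+\int_{B_1}\Big|H(t,y,x)\sqrt{|g(x)|}-G_t(x)\sqrt{|g(y)|}\Big|\dd x\le C\min(1,\sqrt t).
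\]
We conclude by integrating against $t^{-1-s/2}\dd t$, which is possible because $0<s<1$.
\end{proof}

\section{Rephrasing the NMC bound}\label{sec:freeze}

For a measurable set $F\subset\R^n$, define the \emph{frozen curvature}
\[
\cH[F](y)=\int_{\R^n}\frac{S_y(z)}{|z|_{g(y)}^{n+s}}\dd z,\qquad S_y(z)=\chi_F(y+z)+\chi_F(y-z)-1 .
\]
Suppose that $F$ has an exterior tangent ball $Q$ at $y$. Then $S_y\le0$ on $(Q-y)\cup(y-Q)$. Outside these two opposite balls, $|z|^{-n-s}$ is integrable because $s<1$. So $\cH[F](y)$ is a well-defined Lebesgue integral, with value in $[-\infty,+\infty)$. Likewise, it lies in $(-\infty,+\infty]$ when $F$ has an interior tangent ball at $y$.

\begin{prop}\label{prop:frozen}
Assume \eqref{eq:metric}, and let $E\subset M$ have NMC bounded by $C_0$ in the viscosity sense in $B_1$. Let $F\subset\R^n$ be a measurable set with $F\cap B_1=E\cap B_1$. Then, with $\Lambda=C(1+C_0)$, at every $y\in\partial F\cap B_{3/4}$ we have
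\begin{equation}\label{eq:visc}
\begin{cases}
\cH[F](y)\ge-\Lambda&\text{if $F$ has an exterior tangent ball at $y$,}\\
\cH[F](y)\le\Lambda&\text{if $F$ has an interior tangent ball at $y$.}
\end{cases}
\end{equation}
\end{prop}

\begin{proof}
Assume that $F$ has a tangent ball at $y$, and let $O_\eps=\{x:|x-y|_{g(y)}<\eps\}$. Since $k_y$ is even,
\[
\int_{\R^n\setminus O_\eps}(\chi_F-\chi_{\cC F})(x)\,k_y(x-y)\dd x=\int_{|z|_{g(y)}\ge\eps}S_y\,k_y\dd z\ \xrightarrow[\eps\to0]{}\ c_{n,s}\sqrt{|g(y)|}\,\cH[F](y).
\]
For small $\eps$, the metric ball $B^g_\eps(y)$ lies between $O_{\eps-C\eps^2}$ and $O_{\eps+C\eps^2}$. The integral of $k_y(\cdot-y)$ over the shell between these two sets is $O(\eps^{1-s})$. The limit is therefore unchanged if we remove $B^g_\eps(y)$ instead of $O_\eps$.

By Proposition \ref{prop:kernel} and the bound $\int_{\R^n\setminus B_1}k_y(x-y)\dd x\le C$, the resulting integral differs from the one defining $\mathrm H_s[E](y)$ by a quantity that converges as $\eps\to0$ and is at most $C$ in absolute value. Hence $\mathrm H_s[E](y)$ exists and equals $c_{n,s}\sqrt{|g(y)|}\,\cH[F](y)$ up to an error at most $C$. This gives \eqref{eq:visc}.
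\end{proof}

\section{Improvement of flatness}\label{sec:flat}

This section is purely Euclidean. We consider a measurable set $F\subset\R^n$, with topological boundary $\partial F$, and a field $g$ of symmetric matrices on $B_{1/8}$. We assume:
\begin{enumerate}
\item[(A1)] $\frac14\le g\le4$, \ $\|g(y)-g(0)\|\le\Lambda|y|$, \ and $|(h,0)|_{g(0)}=|h|$ for all $h\in\R^{n-1}$;
\item[(A2)] the inequalities \eqref{eq:visc} hold at every $y\in\partial F\cap B_{1/8}$;
\item[(A3)] $\{x^n<-\sigma\}\subset F\subset\{x^n\le\sigma\}$.
\end{enumerate}
From now on, constants depend only on $n,s,\alpha,\Lambda$, unless a subscript indicates a further dependence.

The \emph{upper}, \emph{lower} and \emph{mean heights} of $F$ are
\begin{gather*}
u^+(x')=\max\{t:(x',t)\in\overline F\},\qquad u^-(x')=\min\{t:(x',t)\in\overline{\cC F}\},\\
u(x')=\int_\R\big(\chi_F(x',t)-\chi_{(-\infty,0)}(t)\big)\dd t .
\end{gather*}
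The function $u^+$ is upper semicontinuous, $u^-$ is lower semicontinuous, and $-\sigma\le u^-\le u^+\le\sigma$. Their graphs are contained in $\partial F$, and $\partial F$ lies between them. The function $u$ is defined almost everywhere and satisfies $u^-\le u\le u^+$.

We say that $F$ is \emph{flat at scale $R$} if there is an affine function $\ell_R$ on $\R^{n-1}$ such that
\[
|u^\pm-\ell_R|\le R^{1+\alpha}\quad\text{in }B'_R .
\]

\begin{thm}[Improvement of flatness]\label{thm:flat}
There are $\theta\in(0,\frac12)$ and $\rho_0\in(0,\frac1{16})$, depending only on $n,s,\alpha,\Lambda$, such that the following holds. Assume \textup{(A1)--(A3)} with $\sigma\le\rho_0^{1+\alpha}$, and let $0<\rho\le\rho_0$. If $F$ is flat at every scale $R\ge\rho$, then it is flat at scale $\theta\rho$.
\end{thm}

We keep these hypotheses for the rest of the section, and choose $\rho_0$ last. No constant $C$ depends on it. After rescaling the heights, we linearize the curvature inequality at a contact point, and then apply it to a barrier built from the Poisson integral of the mean height.

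\subsection{Rescaling}
If $F$ is flat at scales $R$ and $2R$, then $|\ell_{2R}-\ell_R|\le5R^{1+\alpha}$ in $B'_R$. As this function is affine,
\begin{equation}\label{eq:dyadic}
|\ell_{2R}-\ell_R|(x')\le5R^\alpha\max(R,|x'|)\quad\text{on }\R^{n-1}.
\end{equation}
Given $x'$, let $j\ge0$ be the least integer with $|x'|<2^j\rho$. Use flatness at scale $2^j\rho$, and sum \eqref{eq:dyadic} over $R=2^i\rho$ for $0\le i<j$. With $\ell=\ell_\rho$, this gives the first of the two bounds
\begin{equation}\label{eq:growth}
|u^\pm-\ell|(x')\le C(\rho+|x'|)^{1+\alpha}\quad\text{on }\R^{n-1},\qquad\quad|\nabla\ell|\le C\rho_0^\alpha .
\end{equation}
The second follows from the first, since $|\ell|\le\sigma+C\rho_0^{1+\alpha}\le C\rho_0^{1+\alpha}$ in $B'_{\rho_0}$.

The rescaled set
\[
W=\big\{(\xi,t):\big(\rho\xi,\ \ell(\rho\xi)+\rho^{1+\alpha}t\big)\in F\big\}
\]
has heights $w^\pm(\xi)=\rho^{-1-\alpha}(u^\pm-\ell)(\rho\xi)$ and $w(\xi)=\rho^{-1-\alpha}(u-\ell)(\rho\xi)$. By \eqref{eq:growth},
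\begin{equation}\label{eq:wgrowth}
|w^\pm(\xi)|,\ |w(\xi)|\le C(1+|\xi|)^{1+\alpha}.
\end{equation}

\subsection{The linearized inequality}
For a function $\Phi$ on $\R^{n-1}$, set
\[
L\Phi(\xi)=\int_{\R^{n-1}}\frac{\Phi(\xi+h)+\Phi(\xi-h)-2\Phi(\xi)}{|h|^{n+s}}\dd h .
\]
This is a positive multiple of $-(-\Delta)^\gamma\Phi$, with $\gamma=\frac{1+s}2$. Since $\alpha<s$, the growth \eqref{eq:wgrowth} is integrable at infinity against $|h|^{-n-s}$. The point of the next lemma is that, away from the contact point, $\Phi$ is only required to lie above the \emph{mean} height.

\begin{lem}\label{lem:linear}
Given $N\ge1$ and $\eps>0$, the following holds if $\rho_0$ is small enough in terms of $N,\eps,n,s,\alpha,\Lambda$. Let $\xi\in B'_1$, and let $\Phi$ be a measurable function such that
\begin{itemize}
\item $\Phi\ge w$ almost everywhere in $\R^{n-1}$;
\item in $B'_{1/N}(\xi)$, $\Phi$ is $C^2$ with $\|D^2\Phi\|\le N$, and $\Phi\ge w^+$ with equality at $\xi$.
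\end{itemize}
Then $L\Phi(\xi)\ge-\eps$.
\end{lem}

\begin{proof}
Let $\tau=\Phi(\xi)=w^+(\xi)$ and $y=(\rho\xi,u^+(\rho\xi))\in\partial F$. Then $|y|\le2\rho_0<\frac18$. Near $y$, the set $F$ lies below a $C^2$ graph through $y$, so it has an exterior tangent ball there and $\cH[F](y)\ge-\Lambda$. After the substitution $z=\rho\,(h,\nabla\ell\cdot h+\rho^\alpha t)$, whose Jacobian is $\rho^{n+\alpha}$, this reads
\begin{equation}\label{eq:rescaled}
\int_{\R^{n-1}}\int_\R S(h,t)\,\kappa(h,t)\dd t\dd h\ge-\Lambda\rho^{s-\alpha},
\end{equation}
where
\[
S(h,t)=\chi_W(\xi+h,\tau+t)+\chi_W(\xi-h,\tau-t)-1,\qquad\kappa(h,t)=\big|(h,\nabla\ell\cdot h+\rho^\alpha t)\big|_{g(y)}^{-n-s}.
\]
By (A1) and \eqref{eq:growth}, the norm appearing in $\kappa$ is at least $|h|/2$, and it differs from $|h|$ by at most $C\rho_0^\alpha(|h|+|t|)$. Hence
\begin{equation}\label{eq:kappa}
\big|\kappa(h,t)-|h|^{-n-s}\big|\le C|h|^{-n-s}\min\Big(1,\ \rho_0^\alpha\,\frac{|h|+|t|}{|h|}\Big).
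\end{equation}
We split \eqref{eq:rescaled} at $|h|=\delta$, for some $\delta\in(0,1/N)$.

\emph{Step 1. The region $|h|<\delta$.} Here $S(h,t)>0$ forces $\tau+t\le\Phi(\xi+h)$ and $\tau-t\le\Phi(\xi-h)$. This confines $t$ to an interval of length at most $N|h|^2$. Since $S\le1$ and $\kappa\le C|h|^{-n-s}$, the region contributes at most $CN\delta^{1-s}$.

\emph{Step 2. The region $|h|\ge\delta$.} By \eqref{eq:wgrowth}, $S(h,t)=0$ when $|t|>C(1+|h|)^{1+\alpha}$. By \eqref{eq:kappa}, replacing $\kappa$ by $|h|^{-n-s}$ therefore costs at most
\[
\omega(\delta,\rho_0)=C\int_{|h|\ge\delta}\int_{|t|\le C(1+|h|)^{1+\alpha}}\min\Big(1,\ \rho_0^\alpha\,\frac{|h|+|t|}{|h|}\Big)\frac{\mathrm dt\dd h}{|h|^{n+s}} .
\]
For fixed $\delta$, this tends to $0$ with $\rho_0$ by dominated convergence, because $\alpha<s$. The new kernel does not depend on $t$. By the definition of the mean height, for almost every $h$,
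\[
\int_\R S(h,t)\dd t=w(\xi+h)+w(\xi-h)-2\tau\le\Phi(\xi+h)+\Phi(\xi-h)-2\Phi(\xi).
\]
The part $|h|<\delta$ of the integral $L\Phi(\xi)$ is at most $CN\delta^{1-s}$ in absolute value. So the region $|h|\ge\delta$ contributes at most $L\Phi(\xi)+CN\delta^{1-s}+\omega(\delta,\rho_0)$ to \eqref{eq:rescaled}.

Altogether,
\[
L\Phi(\xi)\ge-\Lambda\rho_0^{s-\alpha}-CN\delta^{1-s}-\omega(\delta,\rho_0).
\]
It remains to choose $\delta$ small, and then $\rho_0$ small.
\end{proof}

\subsection{Comparison with a Poisson integral}
The Poisson kernel of $L$ in $B'_1$ is
\[
P(\xi,\eta)=c\,\Big(\frac{1-|\xi|^2}{|\eta|^2-1}\Big)^\gamma|\xi-\eta|^{1-n},\qquad|\xi|<1<|\eta|,
\]
for a suitable $c=c(n,s)>0$. For a measurable function $\phi$ with $|\phi(\eta)|\le(1+|\eta|)^{1+\alpha}$, we set $P\phi(\xi)=\int_{|\eta|>1}P(\xi,\eta)\phi(\eta)\dd\eta$ in $B'_1$ and $P\phi=\phi$ elsewhere, and we extend $P$ linearly to multiples of such functions. The classical formula of Riesz \cite{Rie} (see \cite[\S2.3]{Buc} for a proof in every dimension) states that
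\begin{equation}\label{eq:riesz}
P1=1,\qquad L(P\phi)=0\quad\text{in }B'_1 .
\end{equation}
Two bounds can be read off the kernel. For $\beta<1$ and $\lambda>0$,
\begin{align}
|D_\xi^jP(\xi,\eta)|&\le C_\beta\,P(0,\eta)&&\text{if }|\xi|\le\beta,\ 0\le j\le2,\label{eq:P1}\\
P(\xi,\eta)&\le C_\lambda\,(1-|\xi|^2)^\gamma|\eta|^{-n-s}&&\text{if }|\eta|\ge1+\lambda.\label{eq:P2}
\end{align}
Together with $P1=1$, they show that $P\phi$ is $C^2$ in $B'_1$, with
\begin{equation}\label{eq:Pbounds}
|P\phi|\le C\quad\text{in }B'_1,\qquad\quad\|D^2P\phi\|\le C_\beta\quad\text{in }B'_\beta .
\end{equation}
In \cite{Buc}, the identity \eqref{eq:riesz} is stated for continuous $\phi$. It extends to measurable $\phi$ by mollifying $\phi$ and using these bounds and dominated convergence.

We now come to the main step. Let $v=Pw$.

\begin{prop}\label{prop:approx}
Given $\eps>0$, if $\rho_0$ is small enough in terms of $\eps,n,s,\alpha,\Lambda$, then
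\[
v-2\eps\le w^-\le w^+\le v+2\eps\quad\text{in }B'_{1/2}.
\]
\end{prop}

\begin{proof}
By \eqref{eq:wgrowth} and \eqref{eq:Pbounds}, there is a constant $m=m(n,s,\alpha,\Lambda)$ with $|w^+|+|v|\le m$ in $B'_1$. Set
\[
\psi=2m\,P\chi_{\{1<|\eta|<1+\lambda\}}\ge0 .
\]
By \eqref{eq:P1} and the integrability of $P(0,\cdot)$, we can fix $\lambda=\lambda(\eps)>0$ so that $\psi\le\eps$ in $B'_{1/2}$. By \eqref{eq:P2} and $P1=1$, we have $2m-\psi(\xi)\le C_\lambda(1-|\xi|^2)^\gamma$ in $B'_1$. So there is $\beta=\beta(\eps)<1$ such that $\psi\ge m$, and hence $w^+-v-\psi\le0$, in $B'_1\setminus B'_\beta$.

Suppose that
\[
\mu:=\sup_{B'_1}\,(w^+-v-\psi)>\eps .
\]
By upper semicontinuity, the supremum is attained at a point $\xi\in B'_\beta$. Consider
\[
\Phi=v+\psi+\mu\chi_{B'_1}.
\]
In $B'_1$ we have $\Phi\ge w^+\ge w$, with $\Phi(\xi)=w^+(\xi)$. Outside $B'_1$ we have $\Phi=w+\psi\ge w$. In view of \eqref{eq:Pbounds}, $\Phi$ satisfies the hypotheses of Lemma \ref{lem:linear} with some $N=N(\eps)$. But by \eqref{eq:riesz},
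\[
L\Phi(\xi)=\mu\,L\chi_{B'_1}(\xi)\le-2\mu\int_{|h|>2}\frac{\mathrm dh}{|h|^{n+s}}=-c\mu<-c\eps .
\]
For small $\rho_0$, this contradicts Lemma \ref{lem:linear} applied with $c\eps$ in place of $\eps$. Thus $\mu\le\eps$, and $w^+\le v+2\eps$ in $B'_{1/2}$.

Finally, replace $F$ by the image of $\cC F$ under the reflection $x^n\mapsto-x^n$, and reflect $g$ as well. This preserves all the hypotheses, and turns $(w^+,w,v)$ into $(-w^-,-w,-v)$. The lower bound follows.
\end{proof}

\subsection{Proof of Theorem \ref{thm:flat}}
Let $\tilde\ell(\xi)=v(0)+\nabla v(0)\cdot\xi$. By \eqref{eq:Pbounds} and Proposition \ref{prop:approx}, for $\theta<\frac12$,
\[
|w^\pm-\tilde\ell|\le C\theta^2+2\eps\quad\text{in }B'_\theta,
\]
where $C$ does not depend on $\theta$ or $\eps$. Choose $\theta$ so that $C\theta^2\le\frac12\theta^{1+\alpha}$, then $\eps=\frac14\theta^{1+\alpha}$, and finally $\rho_0$ as in Proposition \ref{prop:approx}. Then $F$ is flat at scale $\theta\rho$, with $\ell_{\theta\rho}(x')=\ell(x')+\rho^{1+\alpha}\tilde\ell(x'/\rho)$. \qed

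\section{Proof of Theorem \ref{thm:main}}\label{sec:end}

Replacing $g$ by $r^{-2}g$ multiplies the NMC by $r^s$. After dilating and rotating the chart, we may therefore assume that $r=1$, that $\nu=e_n$ and that \eqref{eq:metric} holds. Define
\[
F=(E\cap B_1)\cup(\{x^n<0\}\setminus B_1)\subset\R^n .
\]
This set satisfies (A3), and it satisfies \eqref{eq:visc} in $B_{3/4}$ by Proposition \ref{prop:frozen}. Let $u^\pm$ be its upper and lower heights.

\emph{Step 1. Normalization at a point.} Fix $a\in B'_{1/2}$. Let $A$ be the inverse square root of the matrix $(g_{ij}(a,0))_{i,j<n}$, so that $2^{-1/2}\le A\le2^{1/2}$. The affine map
\[
T(x',x^n)=(a+Ax',x^n)
\]
sends $B_{1/8}$ into $B_{3/4}$. Pulling back $F$ and $g$ by $T$ divides the frozen curvature by $\det A$. Hence $T^{-1}(F)$ and $T^*g$ satisfy (A1)--(A3), with some $\Lambda$ depending only on $n,s,C_0$. Let $\theta$ and $\rho_0$ be given by Theorem \ref{thm:flat} for this $\Lambda$, and set
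\[
\sigma=(\theta\rho_0)^{1+\alpha}.
\]

\emph{Step 2. Iteration.} By (A3), the set $T^{-1}(F)$ is flat at every scale $R\ge\theta\rho_0$, with $\ell_R=0$. If it is flat at every scale $R\ge\theta^k\rho_0$ for some $k\ge1$, then Theorem \ref{thm:flat}, applied to each $\rho\in[\theta^k\rho_0,\rho_0]$, shows that it is flat at every scale $R\ge\theta^{k+1}\rho_0$. So it is flat at all scales.

By \eqref{eq:dyadic}, the functions $\ell_{2^{-j}}$ converge as $j\to\infty$. We pass to the limit in \eqref{eq:growth} with $\rho=2^{-j}$, and return to the original coordinates. This gives an affine function $\ell^a$ such that
\begin{equation}\label{eq:pointwise}
|u^\pm-\ell^a|(x')\le C|x'-a|^{1+\alpha}\quad\text{on }\R^{n-1},\qquad\quad|\nabla\ell^a|\le C .
\end{equation}

\emph{Step 3. Conclusion.} Taking $x'=a$ in \eqref{eq:pointwise}, we see that $u^+=u^-=:f$ in $B'_{1/2}$. Thus $\partial F\cap(B'_{1/2}\times\R)$ is the graph of $f$. This graph is also $\partial E\cap(B'_{1/2}\times[-\sigma,\sigma])$, because $E$ and $F$ agree in $B_1$. By \eqref{eq:pointwise}, $f$ is differentiable and $\nabla f(a)=\nabla\ell^a$ is bounded by $C$. For distinct $a,b\in B'_{1/2}$, the same estimate gives $|\ell^a-\ell^b|\le C|a-b|^{1+\alpha}$ in $B'_{|a-b|}(a)$. Therefore
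\[
|\nabla f(a)-\nabla f(b)|=|\nabla\ell^a-\nabla\ell^b|\le C|a-b|^\alpha,
\]
which completes the proof. \qed

\begin{rem}\label{rem:one}
When $n=1$, the heights $u^\pm$ are numbers, and the theorem asserts that they are equal. Let $I=[u^-,u^+]$. At $y=u^+$, the set $F$ has an exterior tangent ball and $S_y(z)=-\chi_{\cC F}(u^+-|z|)$. So \eqref{eq:visc} gives $|I\setminus F|\le C|I|^{1+s}$. In the same way, $|I\cap F|\le C|I|^{1+s}$. Since $|I|\le2\sigma$, adding the two bounds forces $|I|=0$ for small $\sigma$.
\end{rem}

\end{document}
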